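\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Iw}{\mathcal I}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ii}{\mathfrak i}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\inv}{^{-1}}
\newcommand{\nat}{^{\natural}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tw}[2]{{}^{#1}#2}
\newenvironment{st}[1]{\par\medskip\noindent{\sc #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf CLOSURES OF TWISTED CONJUGACY CLASSES AND\\[1mm]
UNSTABLE $G$-BUNDLES ON ELLIPTIC CURVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
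\end{center}

\section*{1. Introduction}

Put $\OO=\C[[z]]$ and $K=\C((z))$. Fix a complex number $q$ with $0<|q|<1$, let $\sigma$ be the automorphism $z\mapsto qz$ of $K$, and let $\E=\C^*/q^\Z$. If $G$ is a connected linear algebraic group over $\C$, the loop group $G(K)$ acts on itself by twisted conjugation,
\[ \tw ga=\sigma(g)\,a\,g\inv. \tag{1.1}\]
We call the orbits \emph{classes}. For semisimple $G$, Baranovsky and Ginzburg [BG] proved that the \emph{integral} classes, those meeting $G(\OO)$, are in bijection with the semistable $G$-bundles on $\E$. They also pointed out an obstacle to going further [BG, Remark 2.6]: two polynomial loops in one class may be multipliers of different bundles. This paper treats all classes and all bundles, and determines how the topologies on the two sets are related. At the level of sets the answer is as follows.

\begin{st}{Theorem 1.2}
There is an injection $a\mapsto P_a$, natural in $G$, from the set of all classes in $G(K)$ to the set of isomorphism classes of holomorphic $G$-bundles on $\E$. It extends the bijection of {\rm [BG]}. It is bijective if and only if $G$ is the direct product of a reductive group and a unipotent group.
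\end{st}

Now let $G$ be reductive, with a fixed Borel subgroup, maximal torus $T$ and simple roots $\alpha_i$. A $G$-bundle $Q$ has a degree $\kappa\in\pi_1(G)$ and a Harder--Narasimhan vector $\nu$, which is a dominant rational cocharacter. We call $(\nu,\kappa)$ its \emph{type}; the bundles of one type form a \emph{stratum}. On an elliptic curve, $Q$ is induced from the Levi bundle $Q\nat$ of its canonical reduction [FM1]. This is a semistable bundle for the centralizer $L_\nu$ of $\nu$. Two bundles of the same type are \emph{S-equivalent} if their bundles $Q\nat$ give the same point of the coarse moduli space. The type of a loop $a$ is the type of $P_a$. For a set $Z$ of bundles we put $\widetilde Z=\{a\in G(K)\mid P_a\in Z\}$.

Embed $G$ in some $SL_r$. We write $a_n\to a$ if the matrix entries have poles of bounded order and every Laurent coefficient converges. A subset of $G(K)$ is closed if it contains all such limits, and the set of classes has the quotient topology. We write $Q_n\to Q$ if these bundles are the fibres of a holomorphic family over a convergent sequence of points and its limit. A \emph{degeneration} of $Q$ is a bundle in the closure of $\{Q\}$. Our main result says that the bijection preserves the topology along the strata and reverses it across them.

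\begin{st}{Theorem 1.3}
Let $G$ be connected and reductive.

{\rm(i)} For every type, $a\mapsto P_a$ is a homeomorphism from the classes of that type onto the bundles of that type.

{\rm(ii)} Let $S,S'$ be any two S-equivalence classes. The following are equivalent: $\widetilde S$ meets the closure of $\widetilde{S'}$; $\widetilde S$ lies in the closure of $\widetilde{S'}$; $S'$ meets the closure of $S$; $S'$ lies in the closure of $S$.
\end{st}

Proposition 3.1 expresses these conditions in terms of line bundles. The theorem comes from a finer one, which gives the closure of each individual class. Let $\mu\le\nu$ be dominant, so that $\nu-\mu$ is a non-negative combination of simple coroots. Let $M$ be the derived group of the standard Levi subgroup whose simple coroots are those occurring in $\nu-\mu$. Let $L$ be the Levi subgroup generated by $L_\mu$ and $M$. If $\alpha_i$ is a root of $L_\mu$ but not of $M$, then $0\le\la\alpha_i,\nu\ra=\la\alpha_i,\nu-\mu\ra\le0$. Hence $M$ is normal in $L$, and both $L_\mu$ and $L_\nu\cap L$ map onto $L/M$. For a bundle $P$ with vector $\mu$, let $\overline P$ be the $L/M$-bundle induced from $P\nat$.

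\begin{st}{Theorem 1.4}
Let $Z$ be any set of $G$-bundles of type $(\nu,\kappa)$. A loop $a$ lies in the closure of $\widetilde Z$ if and only if it has type $(\mu,\kappa)$ with $\mu\le\nu$, and there is an $L$-bundle $Q$ with Harder--Narasimhan vector $\nu$ such that $Q/M\simeq\overline{P_a}$ and the induced bundle $Q_G$ lies in the closure of $Z$.
\end{st}

A convergent sequence of loops has a subsequence of constant type, so this determines all closed invariant subsets of $G(K)$. Taking $L=M=G$ gives, for instance:

\begin{st}{Corollary 1.5}
If $G$ is simple and simply connected, the closure of every non-integral class contains $G(\OO)$.
\end{st}

One cannot replace S-equivalence by isomorphism in theorem 1.3(ii), even for distinct strata. In $SL_2(K)$ the identity lies in the closure of the class of $\mathrm{diag}(z\inv,z)$. But neither of the two corresponding bundles degenerates to the other, since both have three-dimensional automorphism groups.

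For $GL_n$, the bijection of theorem 1.2 is due to van der Put and Reversat [PR], and Liu [L] studied the classes in classical groups. The reductive case is a short Tannakian consequence of [PR] and [FM1], and we claim no priority for it. The new results are theorems 1.3 and 1.4, together with the criterion in theorem 1.2. The earlier work on closures known to us concerns whole strata. Friedman and Morgan [FM2] treat Harder--Narasimhan strata. He, Heleodoro and Zhu [HHZ] construct the Newton stratification of a loop group, and a Hodge--Newton decomposition of each stratum, for general twisted conjugation. For Frobenius conjugation and the Fargues--Fontaine curve, the bijection is due to Fargues [Fa] and the reversal of closures to Viehmann [V]; see also [GIZ]. That result is the model for theorem 1.3. There, however, each stratum is a single class. Here a stratum has continuous moduli and unipotent parameters, and the problem is to follow these from one stratum to another.

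The necessity in theorem 1.4 rests on the reduction method of [H] and on the persistence of a dominant eigenvalue (\S4). For the sufficiency we use Steinberg's cross-section (\S5), which Nie [N] used to study Newton strata for Frobenius conjugation. The additional idea is to separate eigenvalues by large powers of $q$. The unipotent part of a class can then be prescribed by changing only terms of very high order in $z$.

\section*{2. From loops to graded bundles}

Let $K_c\subset K$ be the field of convergent series. A \emph{difference module} over $K$ or $K_c$ is a finite-dimensional vector space with a bijective $\sigma$-linear operator $\Phi$. It is \emph{pure of slope} $d/r$ if $z^{-d}\Phi^r$ maps some lattice onto itself, and \emph{split} if it is a direct sum of pure modules. We use the following facts [PR, \S\S1.3--1.4 and Theorem 2.3].

(D1) Every module over $K$ is split. Slopes add under tensor product, and there are no non-zero maps between pure modules of different slopes.

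(D2) Completion is an equivalence from split modules over $K_c$ to modules over $K$.

(D3) The holomorphic solutions of $\Phi v=v$ define an exact tensor functor from modules over $K_c$ to vector bundles on $\E$. It restricts to an equivalence between pure modules of slope $d$ and semistable bundles of slope $d$.

\noindent
(The last two facts are stated in [PR] for isomorphism classes. For morphisms, note that a pure module of slope $0$ has a constant matrix in a suitable basis, so that its formal and its holomorphic solutions are all Laurent polynomials.)

For $a\in G(K)$ and a representation $V$ of $G$, let $V_a$ be the module $V\otimes K$ with operator $\Phi_a=a\inv\sigma$. Then $\Phi_{\tw ga}=g\Phi_ag\inv$. If $a\in G(K_c)$, the equations $v(qz)=a(z)v(z)$ on a punctured disc define the $G$-bundle \emph{with multiplier} $a$. The multiplier $z^{-d}$ gives a line bundle of degree $d$.

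A \emph{grading} of a $G$-bundle $Q$ is a decomposition $V_Q=\bigoplus_{d\in\Q}V_Q^d$ of all associated vector bundles, functorial and compatible with tensor products, in which $V_Q^d$ is zero or semistable of slope $d$. By (D1)--(D3), the functor $V\mapsto V_a$ defines a $G$-bundle with a grading. This bundle is $P_a$. The construction commutes with homomorphisms of groups.

\begin{st}{Proposition 2.1}
The map $a\mapsto P_a$ is a bijection from the classes onto the bundles that admit a grading. Every class contains an element $a\in G(K_c)$ for which all $V_a$ are split over $K_c$. For any such $a$, the bundle $P_a$ has multiplier $a$.
\end{st}

\begin{pf}
The fields $K$ and $K_c$ have absolute Galois group $\widehat\Z$, so torsors over them under connected linear groups are trivial [S1]. Thus every exact tensor functor from representations of $G$ to difference modules has the form $V\mapsto V_a$, with $a$ unique up to twisted conjugation. So classes correspond bijectively to graded bundles, and the last two assertions follow from (D2) and (D3). Finally, a grading identifies the graded tensor functor $V\mapsto V_Q$ with the associated graded of the Harder--Narasimhan filtration of $V_Q$. Hence $Q$ determines the graded bundle up to isomorphism.
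\end{pf}

The \emph{slope} of a bundle $Q$ for a reductive group is the central rational cocharacter $\nu$ with $\deg\chi(Q)=\la\chi,\nu\ra$ for all characters $\chi$.

\medskip\noindent{\sc Remark 2.2.}
Let $\nu$ be a central rational cocharacter of $G$. Suppose that $Q$ induces a semistable bundle of slope $\nu$ for the reductive quotient of $G$. Then the weight spaces of $\nu$ define a grading of $Q$, by [RR]. In particular $Q\nat$ always has a grading, so \emph{$a\mapsto P_a$ is bijective for reductive $G$}. If $a$ has type $(\nu,\kappa)$, the slopes of $V_a$ are the weights of $\nu$ in $V$, and $-\kappa$ is the connected component of $a$ in the loop group. The last claim is clear for tori, and follows in general by naturality, using a central extension of $G$ by a torus with simply connected derived group.

\section*{3. Degenerations of unstable bundles}

In \S\S3--5 the group $G$ is reductive. We use the following standard facts; see [AB], [R], [GN].

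(B1) In a limit of bundles the degree is preserved and the Harder--Narasimhan vector can only increase. The map $Q\mapsto Q\nat$ is a homeomorphism from a stratum onto the space of semistable $L_\nu$-bundles of the corresponding degree.

(B2) Let $R$ be a parabolic subgroup with Levi subgroup $H$. The map of stacks $\Bun_R\to\Bun_H$ is smooth, and the $H$-bundles of a given degree form a smooth connected stack. An $R$-bundle degenerates to the bundle induced from its Levi bundle.

(B3) If the slope of that Levi bundle is central in $G$, then the Levi bundle is semistable if and only if the $G$-bundle induced from the $R$-bundle is. A reduction of a semistable bundle to a Levi subgroup is semistable of the same slope.

We fix $\kappa$ and a cocharacter $\eta$ lifting it, and we drop $\kappa$ from the notation for types. Bundles for subgroups of $G$ are understood to induce degree $\kappa$. For a Levi subgroup $H$, the degree is then determined by the slope, since the kernel of $\pi_1(H)\to\pi_1(G)$ is torsion-free. We write $\det_H$ for induction to the torus $H^\ab=H/[H,H]$. For a type $\nu$ put
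\[ \nu=\eta+\sum d_i(\nu)\alpha_i^\vee,\qquad I(\nu)=\{i\mid d_i(\nu)\in\Z\}. \]
Let $C_\nu\subset L_\nu$ be the standard Levi subgroup with simple roots $\alpha_i$, $i\notin I(\nu)$. It is the smallest one that has bundles of slope $\nu$. Fr\u a\c til\u a proved the following; see [F1] and [F2, Theorems 1.1, 1.2 and \S2].

(C1) The adjoint group of $C_\nu$ is a product of groups $PGL_n$, and a bundle of slope $\nu$ has degree prime to $n$ in each of them. The semistable $C_\nu$-bundles of slope $\nu$ are stable. The map $\det_{C_\nu}$ identifies their moduli space with the compact variety of $C_\nu^\ab$-bundles of the corresponding degree.

(C2) Induction identifies the quotient of this space by the finite group $N_{L_\nu}(C_\nu)/C_\nu$ with the coarse moduli space of semistable $L_\nu$-bundles of slope $\nu$.

A \emph{factor} of a bundle $Q$ of type $\nu$ is a stable $C_\nu$-bundle $B$ of slope $\nu$ such that $B_G$ is S-equivalent to $Q$. Equivalently, $B_{L_\nu}$ is a degeneration of $Q\nat$. For $\mu\le\nu$, let $D$ be the standard Levi subgroup obtained by omitting the $\alpha_i$ with $d_i(\mu)=d_i(\nu)\in\Z$. Thus $D=C_\mu M=C_\nu M\subset L$.

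\begin{st}{Proposition 3.1}
Let $S,S'$ be S-equivalence classes of types $\mu,\nu$. The following are equivalent:

{\rm(a)} $S'$ meets the closure of $S$;

{\rm(b)} $S'$ lies in the closure of $S$;

{\rm(c)} $\mu\le\nu$, and $\det_DA\simeq\det_DB$ for some factors $A$ of $S$ and $B$ of $S'$.
\end{st}

The proof requires three lemmas. A character of a standard Levi subgroup $H$ will be called \emph{ample} if it is positive on the simple coroots outside $H$.

\begin{st}{Lemma 3.2}
Let $Q_n\to Q$, with $Q$ of type $\nu$. Suppose that the $Q_n$ have reductions to a standard parabolic $R$ on which a fixed ample character $\chi$ has degree $\la\chi,\nu\ra$. Then a subsequence of these reductions converges to a reduction of $Q$, which is induced from a reduction of $Q\nat$ to $L_\nu\cap R$.
\end{st}

\begin{pf}
Let $V$ be irreducible of highest weight $\chi$. The reductions are line subbundles of $V_{Q_n}$ lying in the cone over $G/R$. By properness of the relative Quot scheme, a subsequence converges to a rank one subsheaf of $V_Q$ of degree $\la\chi,\nu\ra$. This is the largest slope of $V_Q$. So the subsheaf is a subbundle, and it lies in the summand given by the top weight space $V^{\rm top}$ of $\nu$. It remains to note that $G/R\cap\mathbb P(V^{\rm top})=L_\nu/(L_\nu\cap R)$.
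\end{pf}

\begin{st}{Lemma 3.3}
Let $Q$ have type $\nu$.

{\rm(i)} Let $B$ be any factor of $Q$, and $R\subset L_\nu$ any parabolic with Levi subgroup $C_\nu$. Then $Q\nat$ has a reduction to $R$ with Levi bundle $B$.

{\rm(ii)} Let $H\supset C_\nu$ be a standard Levi subgroup. Suppose that $Q\nat$ has a reduction to a parabolic with Levi subgroup $L_\nu\cap H$, and that the slope of the resulting $H^\ab$-bundle $\delta$ is the image of $\nu$. Then $\delta\simeq\det_HB$ for a factor $B$ of $Q$.
\end{st}

\begin{pf}
(i) We may assume that $G=L_\nu$. Twist $B$ by a general bundle of degree zero for the connected centre of $C_\nu$. The vector bundle associated to $\mathrm{Lie}\,G/\mathrm{Lie}\,C_\nu$ then has no cohomology, so induction to $G$ is smooth at that point. By (B2), the bundles induced from stable $C_\nu$-bundles are therefore dense, and $Q=\lim(B_n)_G$. By (C2) we may arrange that $B_n\to B$ along a subsequence. Now apply lemma 3.2, with a Borel subgroup contained in $R$.

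(ii) The characters of $L_\nu$ and of $H$ span those of $L_\nu\cap H$ over $\Q$. So the Levi bundle has slope $\nu$ and is semistable by (B3). Any factor of it will do.
\end{pf}

\begin{st}{Lemma 3.4}
Let $B$ be a stable $C_\nu$-bundle of slope $\nu$. Let $F$ be any $T$-bundle of degree $\eta+\sum\lfloor d_i(\nu)\rfloor\alpha_i^\vee$ with $\det_{C_\nu}F\simeq\det_{C_\nu}B$. Then $B$ has a Borel reduction with $T$-bundle $F$.
\end{st}

\begin{pf}
By (C1) it suffices to find some stable $C_\nu$-bundle with such a reduction. This question depends only on the adjoint group. So we must construct a stable vector bundle of coprime rank $n$ and degree $d$, as a successive extension of given line bundles whose degrees have partial sums $\lfloor id/n\rfloor$.

For $n>1$ choose $0<n_1<n$ and $d_1$ with $n_1d-nd_1=1$. The triangle with vertices $0,(n_1,d_1),(n,d)$ contains no other lattice point. So the first $n_1$ line bundles satisfy the same hypothesis, as do the last $n-n_1$. By induction they give stable bundles $V_1,V_2$. Since $V_1$ has the smaller slope, there is a non-split extension $V$ of $V_2$ by $V_1$. Its Harder--Narasimhan polygon lies under that of $V_1\oplus V_2$. If $V$ were unstable, the absence of lattice points would force the two polygons to coincide. The destabilizing subbundle would then map isomorphically onto $V_2$ and split the extension.
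\end{pf}

\begin{pf}[Proof of proposition 3.1]
Clearly (b) implies (a). Assume (a), so that $Q_n\to Q$ with $Q_n\in S$ and $Q\in S'$. Then $\mu\le\nu$. Let $A$ be a factor of $S$. By lemma 3.3(i), each $Q_n$ has a reduction to the standard parabolic with Levi subgroup $D$ whose $D^\ab$-bundle is $\det_DA$. Since $\mu$ and $\nu$ agree on the characters of $D$, lemmas 3.2 and 3.3(ii) give (c).

Assume (c). Choose $T$-bundles $F_A,F_B$ as in lemma 3.4, and effective divisors $X_i$ of degrees $\lfloor d_i(\nu)\rfloor-\lfloor d_i(\mu)\rfloor$. The $T$-bundle $F_A\inv\otimes F_B(-\sum\alpha_i^\vee X_i)$ has degree zero and trivial image in $D^\ab$. So it equals $\bigotimes\alpha_i^\vee(N_i)$, where $N_i\in\mathrm{Pic}^0\E$ and $\alpha_i$ runs over the simple roots of $D$. For each such $i$, either $i\notin I(\mu)$, or $i\notin I(\nu)$, or $\deg X_i>0$. We absorb $N_i$ into $F_A$, $F_B$ or $X_i$ accordingly, and obtain $F_A\simeq F_B(-\sum\alpha_i^\vee X_i)$.

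The next step is a form of the density of $\Bun_{\rm Borel}$ in Drinfeld's compactification, cf.\ [BrG]. Let a $G$-bundle have a Borel reduction with $T$-bundle $F$. Trivialize the reduction near a point $x$ with coordinate $t$. Reglue the bundle at $x$ by the following element of the $SL_2$ attached to $\alpha_i$, where $c=\epsilon/t$:
\[ \begin{pmatrix}1&0\\c&1\end{pmatrix}=\begin{pmatrix}1&c\inv\\0&1\end{pmatrix}\begin{pmatrix}c\inv&0\\0&c\end{pmatrix}\begin{pmatrix}0&-1\\1&c\inv\end{pmatrix}. \]
For $\epsilon=0$ we recover the given bundle. For $\epsilon\ne0$ the factorization gives a Borel reduction with $T$-bundle $F(-\alpha_i^\vee x)$.

By lemmas 3.3(i) and 3.4, every $Q\in S'$ has a Borel reduction with $T$-bundle $F_B$. Repeating the step above, we see that $Q$ lies in the closure of the set of bundles having a Borel reduction with $T$-bundle $F_A$. Such a bundle has a reduction to the standard parabolic with Levi subgroup $C_\mu$, whose Levi bundle $A'$ has the same degree and determinant as $A$. By (B2), $A'$ is a limit of stable bundles. After twisting them by central bundles tending to the trivial one, we may assume that they have the determinant of $A$, and so are isomorphic to $A$. By smoothness in (B2) this convergence lifts to parabolic bundles. The $G$-bundles so obtained lie in $S$, which proves (b).
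\end{pf}

We shall also need a compactness property.

\begin{st}{Lemma 3.5}
Let $H_1$ be a connected normal subgroup of a reductive group $H$. The map $Q\mapsto Q/H_1$, from semistable $H$-bundles of a fixed degree to semistable $H/H_1$-bundles, is closed.
\end{st}

\begin{pf}
Write $H=H_1H_2$, with $H_2$ connected and normal and $H_1\cap H_2$ finite. Suppose that $Q_n/H_1$ tends to a semistable bundle $Y$. The bundles $Q_n/H_2$ degenerate to bundles induced from their factors, which range over a compact space. So a subsequence of them has a semistable limit $Y'$. The isogeny $H\to H/H_1\times H/H_2$ induces a smooth surjection with finite fibres on bundles of a fixed degree. Hence a subsequence of $Q_n$ converges to a lift of $(Y,Y')$.
\end{pf}

\section*{4. Limits of loops}

The aim of this section is the following necessary condition.

\begin{st}{Proposition 4.1}
Let $b_n\to a$, where all $b_n$ have type $(\nu,\kappa)$. Then $a$ has type $(\mu,\kappa)$ with $\mu\le\nu$. Along a subsequence there are $L$-bundles $Q_n$ of type $\nu$ such that $(Q_n)_G$ is a degeneration of $P_{b_n}$ and $Q_n/M\to\overline{P_a}$.
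\end{st}

Let $\Iw\subset G(\OO)$ be the standard Iwahori subgroup and $\widetilde W$ the extended affine Weyl group. An element $x\in\widetilde W$ is \emph{straight} if $\ell(x^j)=j\ell(x)$ for all $j>0$. He and Nie proved the following ([HN]; see [H, Theorem 2.3]). Any element of $\widetilde W$ can be brought to the form $ux$ by successive conjugations by simple reflections that do not increase the length. Here $u$ lies in a finite standard parabolic subgroup $W_J$, and $x$ is straight, is minimal in $W_Jx$, and normalizes $J$. The next lemma follows the reduction method of [H].

\begin{st}{Lemma 4.2}
Let $b_n$ be a convergent sequence. After passing to a subsequence and twisted conjugating by a convergent sequence, we may assume that all $b_n$ lie in $\Iw x\Iw$ for one straight element $x$. They then have the same type $\nu$, and $\ell(x)=0$ if $\nu$ is central. There is $j>0$ such that $z^{j\la\chi,\nu\ra}\Phi_{b_n}^j$ preserves $V\otimes\OO$ for every irreducible $V$ of lowest weight $-\chi$.
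\end{st}

\begin{pf}
A bounded set meets finitely many double cosets, so we may assume that all $b_n$ lie in one coset $\Iw w\Iw$. Schubert varieties are compact and $G(K)\to\Iw\backslash G(K)$ has local sections. So every bounded sequence has a subsequence of the form $k_ng_n$, with $k_n\in\Iw$ and $g_n$ convergent. It therefore suffices to conjugate by bounded elements.

We use induction on $\ell(w)$. Let $sws\ne w$ and $\ell(sws)\le\ell(w)$. Then $sw<w$ or $ws<w$, so an element of $\Iw w\Iw$ has a left or right factor in $\Iw s\Iw$. Twisted conjugation by an element of $\Iw s\Iw$ moves this factor to the other side. The result lies in $\Iw sws\Iw$ or in a shorter coset. We may thus assume that $w=ux$ as above.

Represent $x$ by $\dot x\in N_G(T)(\C[z^{\pm1}])$. It normalizes the Levi subgroup $G_J\supset T$ of the parahoric subgroup of type $J$, and its Borel subgroup $\mathsf B=G_J\cap\Iw$. So does $\sigma$. After conjugation by $\Iw$, our loop is $pf$, with $p$ in the pro-unipotent radical of the parahoric and $f\in G_J\dot x$. The automorphism $\sigma\inv\circ\Ad f$ of $G_J$ preserves some Borel subgroup $g\inv\mathsf Bg$, by [S2, Theorem 7.2]. Then $\tw gf\in\mathsf B\dot x$, and so $\tw g{(pf)}\in\Iw x\Iw$.

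Choose $j$ such that $x^j$ is a translation $z^{-j\nu'}$. For $b\in\Iw x\Iw$, straightness gives $\Phi_b^{jk}\in\Iw z^{jk\nu'}\Iw\cdot\sigma^{jk}$ for all $k>0$. Letting $k$ grow, we see that the least slope of $V_b$ is the least weight of $\nu'$ in $V$. So the type of $b$ is the dominant conjugate of $\nu'$. The remaining assertions follow.
\end{pf}

Fix a logarithm of $q$, and use it to extend $\sigma$ to $\OO_m=\C[[z^{1/m}]]$ and $K_m=\C((z^{1/m}))$. Call a non-zero eigenvalue \emph{dominant} if it is simple and exceeds all the others in absolute value.

\begin{st}{Lemma 4.3}
Let $\Psi=A\sigma^j$, where $j>0$ and $A$ is a square matrix over $\OO_m$. Suppose that $A(0)$ has a dominant eigenvalue $\zeta$. Then $\Pi=\lim_k\zeta^{-k}\Psi^k$ exists coefficientwise. It is a $\C$-linear projection of rank one, it depends continuously on $A$, and it reduces at $z=0$ to the spectral projection of $A(0)$.
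\end{st}

\begin{pf}
Modulo $z^N$, the eigenvalues of $\Psi$ are those of $A(0)$ multiplied by $q^{jr}$, where $r\in\frac1m\Z$ and $0\le r<N$. Thus $\zeta$ remains dominant, and $\Pi$ is its spectral projection.
\end{pf}

\begin{st}{Lemma 4.4}
Let $\nu$ be central and let $a$ have type $\nu$.

{\rm(i)} If $b_n\to a$ and the $b_n$ have type $\nu$, then $P_{b_n}\to P_a$ along a subsequence.

{\rm(ii)} If $Q_n\to P_a$ and the $Q_n$ have type $\nu$, then along a subsequence $Q_n\simeq P_{b_n}$ with $b_n\to a$.
\end{st}

\begin{pf}
If $b\in G(K_c)$ has central type, then $V_b$ is pure for irreducible $V$. So $P_b$ has multiplier $b$, by proposition 2.1.

(i) By lemma 4.2 we may assume that $b_n$ and $a$ lie in $\dot x\Iw$, with $\dot x$ normalizing $\Iw$. Put $\ii=\mathrm{Lie}\,\Iw$ and $\Iw_k=\exp(z^k\ii)$ for $k\geq1$. The operator $\Phi_{b_n}$ acts on $z^k\ii/z^{k+1}\ii$ as $q^k$ times its action on $\ii/z\ii$, and the latter converges. So there is $N$ such that $\Phi_b-1$ is invertible on $z^k\ii/z^{k+1}\ii$ for all $k\ge N$ and all $b\in\{a,b_1,b_2,\dots\}$. For $u\in\Iw_k$ and $X\in z^k\ii$, twisted conjugation of $bu$ by $\exp X$ adds $(\Phi_b-1)X$ to $\log u$ modulo $z^{k+1}\ii$. By successive approximation, $b\Iw_N$ lies in the class of $b$.

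Choose a convergent $a'\in a\Iw_N$. For large $n$ we have $b_n\in a'\exp(X_n)\Iw_N$, where $X_n\to0$ in a fixed finite-dimensional space of polynomials complementary to $z^N\ii$ in $\ii$. The multipliers $a'\exp X$ form a holomorphic family, and (i) follows.

(ii) Let $R$ be the standard parabolic with Levi subgroup $C_\nu$ and nilradical $\uu$. By lemmas 3.3(i) and 3.2, along a subsequence some $R$-reductions of the $Q_n$ converge to an $R$-reduction of $P_a$ with stable Levi bundle. By remark 2.2 and proposition 2.1, this $R$-bundle is $P_r$ and has multiplier $r$, for some $r\in R(K_c)$ in the class of $a$.

Consider the multipliers $r\exp(X)\,t$, with $t$ in the centre of $C_\nu$ and $X$ in a finite-dimensional subspace of $\uu[z^{\pm1}]$. Laurent polynomials are dense among holomorphic functions on an annulus, so a suitable subspace maps onto $H^1(\E,\uu_{P_r})$. By stability and Serre duality, varying $t$ gives all first order deformations of the Levi bundle. So our family of $R$-bundles is complete at $r$. It therefore contains the chosen reductions of the $Q_n$, at parameters tending to $(X,t)=(0,1)$. These multipliers have type $\nu$, and they converge to $r$ in $G(K)$ because $\exp$ is polynomial on $\uu$.
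\end{pf}

\begin{pf}[Proof of proposition 4.1]
The degree is constant in the limit by remark 2.2. Normalize the sequence by lemma 4.2. For every dominant $\chi$, the operator $z^{j\la\chi,\nu\ra}\Phi_a^j$ also preserves $V\otimes\OO$. Hence $\la\chi,\mu\ra\le\la\chi,\nu\ra$, which means that $\mu\le\nu$.

Now let $\chi$ be an ample character of $L$ and put $d=\la\chi,\mu\ra=\la\chi,\nu\ra\in\Z$. Let $e\in V$ be a vector of lowest weight $-\chi$. The stabilizer $R^-$ of $\C e$ is the opposite parabolic with Levi subgroup $L$. The operators $\Psi_n=z^{jd}\Phi_{b_n}^j$ and $\Psi=z^{jd}\Phi_a^j$ preserve $\Lambda=V\otimes\OO$.

Choose $a_0\in L_\mu(K)$ with $P_{a_0}\simeq P_a\nat$. Since $L_\mu\subset L$, the part of $V_{a_0}$ of least slope $-d$ is $Ke$. So $\Psi$ has slope $0$ on a line in the orbit $G(K)\cdot Ke$, and positive slopes on a complement. Decompose $w\in\Lambda$ as $w_1+w_2$ accordingly. For large $k$ we have $\Psi^kw_2\in\Lambda$, while $\Psi^kw_1$ is a unit multiple of $w_1$. So $w_1\in\Lambda$, and $\Lambda$ is the sum of its intersections with the line and the complement. Thus $\Psi$ modulo $z$ has exactly one non-zero eigenvalue $\zeta$, which is simple. By lemma 4.3 the line contains a $\zeta$-eigenvector $v\in\Lambda\setminus z\Lambda$.

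For large $n$, the operator $\Psi_n$ modulo $z$ has a dominant eigenvalue $\zeta_n\to\zeta$, and its other eigenvalues tend to $0$. Put $v_n=\lim_k\zeta_n^{-k}\Psi_n^kv$. Then $v_n\to v$. Moreover $v_n$ lies in the cone over $G/R^-$, because the cone is closed and $\Psi_n$ preserves it.

We claim that $\Phi_{b_n}$ preserves $Kv_n$. The operator $z^d\Phi_{b_n}$ commutes with $\Psi_n$ and maps $\Lambda$ into $z^{-c}\Lambda$, with $c$ independent of $n$. If a $\zeta_n$-eigenvector of $\Psi_n$ has order $r\ge-c$ in $z$, then $q^{-jr}\zeta_n$ is an eigenvalue of $\Psi_n$ modulo $z$. For large $n$ this forces $r=0$. So the $\zeta_n$-eigenspace in $z^{-c}\Lambda$ is $\C v_n$, which proves the claim.

The vectors $v_n$ define a convergent sequence in $(G/R^-)(\OO)$. Lift it to $G(\OO)$ by a local section. After twisted conjugation we then have $b_n,a\in R^-(K)$. Their Levi components form a convergent sequence $l_n\to l$ in $L(K)$. An element conjugating $a$ to $a_0$ preserves $Ke$, so it lies in $R^-(K)$. Hence $l$ and $a_0$ are in the same class of $L(K)$.

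Put $Q_n=P_{l_n}$. By naturality and (B2), $(Q_n)_G$ is a degeneration of $P_{b_n}$. The loops $l_n$ and $b_n$ have the same slopes in every representation. So the $L$-dominant type $\nu'$ of $Q_n$ is conjugate to $\nu$, and $\nu'\le\nu$. Since $Ke$ has slope $-d$, we have $\la\chi,\nu'\ra=d$. Thus $\nu-\nu'$ involves only simple coroots of $L$, and $(\nu',\nu-\nu')\ge0$ for an invariant scalar product. As $|\nu|=|\nu'|$, this gives $\nu'=\nu$. Finally, $\nu$ is central in $L/M$, so lemma 4.4(i) gives $Q_n/M\to\overline{P_a}$ along a subsequence.
\end{pf}

\section*{5. Moving along Steinberg's cross-section}

In this section the derived group $G'$ of $G$ is simply connected.

\begin{st}{Proposition 5.1}
Let $a,b\in G(K)$ have the same image in $G^\ab(K)$. Suppose that their types $\mu,\nu$ satisfy $d_i(\mu)<d_i(\nu)$ for all $i$. Then $\tw{g_n}b\to a$ for some $g_n\in G'(K)$.
\end{st}

We first show how to control unipotent parts.

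\begin{st}{Lemma 5.2}
Let $HU$ be a Levi decomposition of a parabolic subgroup, $\uu=\mathrm{Lie}\,U$, and $l\in H(K)$. Suppose that $\uu\otimes K=(\Phi_l-1)(\uu\otimes K)+\uu\otimes z^N\OO$. Then for any $p\in lU(K)$, every element of $lU(K)$ is twisted conjugate to an element of $p\exp(\uu\otimes z^N\OO)$.
\end{st}

\begin{pf}
Grade $\uu=\bigoplus_{k>0}\uu_k$ by a central cocharacter of $H$. The hypothesis holds for each $\uu_k$. For $X\in\uu_k\otimes K$, twisted conjugation of $pu$ by $\exp X$ adds $(\Phi_l-1)X$ to the component of $\log u$ of degree $k$, and leaves the lower components unchanged. Now use induction on $k$.
\end{pf}

Write $T=(T\cap G')\times T_0$, identify $T_0$ with $G^\ab$, and take $\eta\in X_*(T_0)$. Extend the fundamental weights $\omega_i$ trivially to $T_0$, so that $d_i(\nu)=\la\omega_i,\nu\ra$. Conjugating $a$ and $b$ by one element of $T_0(K)$, we may assume that their common image is $t_0\in T_0(\C)z^{-\eta}$. Let $G_N\subset G'(\OO)$ be the kernel of reduction modulo $z^N$.

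Let $\varphi_i:SL_2\to G$ correspond to $\alpha_i$. Steinberg's cross-section [S1] is
\[ \Sigma(c)=\prod_i w_i(c_i,1),\qquad w_i(c,f)=\varphi_i\begin{pmatrix}c&-f\\f\inv&0\end{pmatrix}, \]
the product being taken in a fixed order. We have $w_i(fc,1)=\alpha_i^\vee(f)w_i(c,f\inv)$, and $t\,w_i(c,f)\,t\inv=w_i(c,\alpha_i(t)f)$ for $t\in T$. Moving the torus factors to the left, we see that for every rational $\xi=\sum k_i\alpha_i^\vee$ there is a rational cocharacter $\lambda$ such that, identically in $s$ and $c$,
\[ \Sigma\big((s^{-k_i}c_i)_i\big)=s^{-\lambda}\,s^{-\xi}\,\Sigma(c)\,s^{\lambda}. \tag{5.3}\]

\begin{st}{Lemma 5.4}
For every type $\nu$ there is an integer $N_0(\nu)$ with the following property. Let $b$ be any loop of type $\nu$ with image $t_0$, and let $N\ge1$. Then there are numbers $\gamma_i$, zero for $i\notin I(\nu)$, such that the coset $xG_N$ meets the class of $b$ whenever
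\[ x=t_0\Sigma(c)k,\qquad k\in G_{N_0(\nu)},\qquad c_i\in K,\qquad \mathrm{ord}\big(c_i-\gamma_iz^{-d_i(\nu)}\big)>-d_i(\nu). \]
If the projection $\nu'$ of $\nu$ along the centre to the span of the simple coroots has all its coefficients positive, the $\gamma_i$ can be taken arbitrarily small.
\end{st}

\begin{pf}
Write $d_i,I,C$ for $d_i(\nu),I(\nu),C_\nu$. Let $CU$ be the standard parabolic with Levi subgroup $C$, and $R^-=CU^-$ the opposite one.

\emph{Step 1: a change of frame.} Apply (5.3) with $s=z$ and $k_i=d_i$, and let $\lambda$ be the resulting cocharacter. Choose $m$ such that $m\lambda$ and $m\nu$ are integral. If $N_0(\nu)$ is large, then
\[ y:=\tw{z^\lambda}x=z^{-\nu}h,\qquad h\in G(\OO_m),\qquad h(0)=t\,\Sigma(\gamma), \]
where $t\in T(\C)$ depends only on $t_0$ and $\nu$. For $i\in I$ let $V_i$ be the irreducible representation with a lowest weight vector $e_i$ of weight $-\omega_i$. Let $\pi_i$ be the projection onto the lowest weight space of $\nu$ in $V_i$. The operator $\Psi_i=z^{d_i}\Phi_y$ preserves $V_i\otimes\OO_m$, and at $z=0$ it reduces to
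\[ \Theta_i=\Sigma(\gamma)\inv t\inv\pi_i. \]

\emph{Step 2: the choice of $\gamma$.} Fix a factor $B$ of $P_b$ and put $r_i=\la\omega_i,\lambda\ra$. For $i\in I$, the line bundle $\omega_i(B)$ has multiplier $q^{-r_i}\omega_i(t)\beta_i^0z^{-d_i}$ for some $\beta_i^0\in\C^*$. Given $0<\epsilon<1$, we claim that $\gamma$ can be chosen so that for all $i\in I$:

(1) $\Theta_i$ has a simple eigenvalue $\zeta_i\in\omega_i(t)\beta_i^0q^\Z$;

(2) its other eigenvalues have absolute value less than $\epsilon|\zeta_i|$;

(3) the spectral projection of $e_i$ to the $\zeta_i$-eigenline has non-zero $e_i$-coordinate.

Choose $\xi=\sum k_i\alpha_i^\vee$, with $k_i\in\Z$, positive on the simple roots of $L_\nu$. Under the last hypothesis of the lemma, subtract a large multiple of $\nu'$ to make all $k_i$ negative. Put $\gamma_i=s^{-k_i}\beta_i$, where $\beta_i=0$ for $i\notin I$. By (5.3), the operator $s^{k_i}\Theta_i$ is conjugate under $T$ to
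\[ \Sigma(\beta)\inv t\inv\cdot s^{k_i}s^\xi\pi_i. \]
This is polynomial in $(s,\beta)$, and at $s=0$ the factor $s^{k_i}s^\xi\pi_i$ becomes the projection onto $\C e_i$. The $e_i$-coordinate of $\Sigma(\beta)\inv e_i$ is $\beta_i$. Indeed, the factors $w_j$ with $j\ne i$ fix $e_i$ and change weights only by multiples of $\alpha_j$. So at $s=0$ our operator has rank one and non-zero eigenvalue $\omega_i(t)\beta_i$, and it satisfies (3).

Near $(0,\beta^0)$ this eigenvalue is a holomorphic function of $(s,\beta)$. By the implicit function theorem there is $\beta(s)\to\beta^0$ for which it equals $\omega_i(t)\beta_i^0$ for all $i\in I$. Taking $s=q^n$ with $n$ large proves the claim. If all $k_i$ are negative, then $\gamma\to0$ as $n\to\infty$.

\emph{Step 3: the Levi component.} By lemma 4.3, the vector $v_i=\lim_k\zeta_i^{-k}\Psi_i^ke_i$ exists. By (3), its $e_i$-coordinate is a unit. The vector $\bigotimes v_i$ is a limit of vectors in the cone over $G/R^-$, so it lies in that cone. Hence there is a unique $u\in U(\OO_m)$ with $v_i\in\OO_m^*\,ue_i$ for all $i\in I$. The loop $p=\tw{u\inv}y$ preserves the lines $K_me_i$. Since $\nu$ is dominant, $z^\nu\sigma(u)\inv z^{-\nu}\in U(\OO_m)$, and so $p\in z^{-\nu}R^-(\OO_m)$. Its Levi component is $l=z^{-\nu}h_C$, with $h_C\in C(\OO_m)$.

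We return to the original frame. Since $z^{-\lambda}e_i=z^{r_i}e_i$ and $d_i\in\Z$, the vector $z^{-r_i}z^{-\lambda}v_i$ lies in $V_i\otimes K$. The operator $\Phi_x$ multiplies it by $q^{-r_i}\zeta_iz^{-d_i}$. Therefore $u_1=z^{-\lambda}uz^\lambda$ lies in $U(K)$, and $p_1=\tw{u_1\inv}x$ lies in $R^-(K)$. The Levi component $l_1=\tw{z^{-\lambda}}l$ of $p_1$ has $\omega_i(P_{l_1})\simeq\omega_i(B)$ for $i\in I$, by (1). Its image in $G^\ab(K)$ is $t_0$. The form of $l$ shows that $P_{l_1}$ is semistable of slope $\nu$. By (C1) we conclude that $P_{l_1}\simeq B$.

By lemma 3.3(i), $P_b\nat$ has a reduction to $L_\nu\cap R^-$ with Levi bundle $B$. By remark 2.2 this reduction comes from a loop. Conjugating that loop by $C(K)$, we find that the class of $b$ meets $l_1U^-(K)$.

\emph{Step 4: the unipotent component.} Let $\uu,\uu^-,\mathfrak l_\nu$ be the Lie algebras of $U,U^-,L_\nu$, and put $h_0=h_C(0)$. The operator $\Psi_i$ is conjugate under $u$ to $z^{d_i}\Phi_p$, which is block triangular. So $\Theta_i$ has the same eigenvalues as $h_0\inv\pi_i$, and $h_0\inv e_i=\zeta_ie_i$. The map $X\mapsto(Xe_i)_{i\in I}$ embeds $\uu\cap\mathfrak l_\nu$ into $\bigoplus_i\pi_iV_i/\C e_i$. By (2), the eigenvalues of $\Ad\,h_0\inv$ on $\uu\cap\mathfrak l_\nu$ are less than $\epsilon$ in absolute value. By duality, so are those of $\Ad\,h_0$ on $\uu^-\cap\mathfrak l_\nu$.

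The operator $\Phi_l\inv=\sigma\inv\Ad(z^{-\nu}h_C)$ preserves $\uu^-\otimes\OO_m$. At $z=0$ it is $\Ad\,h_0$ on $\uu^-\cap\mathfrak l_\nu$, and zero on the other root spaces. So on the graded piece of order $r$ in $z$, its eigenvalues are less than $\epsilon|q|^{-r}$ in absolute value. Given $N''$, take $\epsilon<|q|^{N''}$. Then $\Phi_l\inv-1$ is bijective on $\uu^-\otimes(K_m/z^{N''}\OO_m)$.

On $\uu^-\otimes K_m$, the operators $\Phi_l\inv-1$ and $\Phi_l-1$ have the same image. Conjugate by $z^{-\lambda}$ and average over $\mathrm{Gal}(K_m/K)$. This gives the hypothesis of lemma 5.2 for $l_1$ and any prescribed $N'$, provided $N''-N'$ exceeds a constant depending on $\lambda$. So $p_1G_{N'}$ meets the class of $b$, and hence so does $x\cdot u_1G_{N'}u_1\inv$. Finally, $u_1\in z^{-\lambda}U(\OO_m)z^\lambda$. So $u_1G_{N'}u_1\inv\subset G_N$ once $N'-N$ exceeds a constant depending on $\lambda$. The required $\epsilon$ thus depends only on $N$ and $\nu$, and not on $x$.
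\end{pf}

\begin{pf}[Proof of proposition 5.1]
Apply lemma 5.4 first to $a$ and its type $\mu$, with $N=N_0(\nu)$. It shows that the class of $a$ contains a loop $a'=t_0\Sigma(c)k$ with $k\in G_{N_0(\nu)}$ and $\mathrm{ord}\,c_i\ge-d_i(\mu)>-d_i(\nu)$.

Since $\mu$ is dominant, its projection to the span of the coroots has non-negative coefficients. So that of $\nu$ has positive ones. Apply the lemma now to $b$, with $N=n$, choosing $|\gamma_i^{(n)}|<1/n$. The class of $b$ then contains loops
\[ t_0\,\Sigma\big((c_i+\gamma_i^{(n)}z^{-d_i(\nu)})_i\big)\,k\,k_n,\qquad k_n\in G_n. \]
They converge to $a'$. All the loops involved have image $t_0$, so the conjugating elements have $\sigma$-invariant, hence constant, images in $G^\ab(K)$. Multiplying them by central constants puts them in $G'(K)$.
\end{pf}

\section*{6. Proofs of the main theorems}

\begin{pf}[Proof of theorem 1.2]
Injectivity is part of proposition 2.1. The map of [BG] takes an integral class to the bundle whose multiplier is a certain representative in $G(\C[z])$. Such a loop gives pure convergent modules of slope $0$, so the two maps agree by proposition 2.1. By remark 2.2, the map is surjective for reductive groups and for unipotent groups, and hence for their products.

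Now let $G=H\ltimes U$ be a Levi decomposition in which $H$ does not centralize $U$. Then a maximal torus $T$ of $H$ has a non-zero weight $\beta$ in $W=U/[U,U]$. Lift a weight vector to a weight vector $X\in\mathrm{Lie}\,U$. Choose a $T$-bundle $F$ with $\deg\beta(F)<0$, and a non-zero class $\theta\in H^1(\E,\beta(F))$. These define a bundle for $T\ltimes\exp(\C X)$, and hence a $G$-bundle $Q$.

The affine action of $G$ on $W$ gives an exact sequence of representations $0\to W\to V\to\C\to0$. The line bundle $\beta(F)$ is a direct summand of $W_Q$, and the extension class of $V_Q$ projects to $\theta$. If $Q$ had a grading, this class would come from $H^1(\E,W_Q^0)$. But every map $W_Q^0\to\beta(F)$ is zero. So $Q$ is not of the form $P_a$.
\end{pf}

\begin{pf}[Proof of theorem 1.4]
Write $\mathrm{cl}\,Z$ for the closure of $Z$. For $\mu\le\nu$, let $\mathcal Z_\mu$ be the set of bundles $Q/M$, where $Q$ is an $L$-bundle of type $\nu$ with $Q_G\in\mathrm{cl}\,Z$. By lemma 3.5, applied to $L_\nu\cap M\subset L_\nu\cap L$, it is closed among semistable $L/M$-bundles. Hence the set $Z_\mu$ of bundles $P$ of type $\mu$ with $\overline P\in\mathcal Z_\mu$ is closed in its stratum. We must show that the closure of $\widetilde Z$ is $\bigcup_{\mu\le\nu}\widetilde{Z_\mu}$. This union contains $\widetilde Z$.

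\emph{The union lies in the closure.} Let $P_a\in Z_\mu$, and let $Q$ be as in the theorem. We may assume that $a\in L_\mu(K)$ represents $P_a\nat$. Write $Q=P_l$ with $l\in L(K)$. By (B1) and lemma 4.4(ii) for $L_\nu$, the class of $l$ lies in the closure of $\widetilde Z$. It remains to show that $a$ lies in the closure of that class.

The images of $l$ and $a$ in $(L/M)(K)$ are twisted conjugate, by injectivity. As $M$ is connected, $L(K)$ maps onto $(L/M)(K)$. So we may assume that $a\inv l\in M(K)$. The $L$-bundles of $a$ and $l$ have the same degree, and $\pi_1(M)$ injects into $\pi_1(L)$. Therefore $a\inv l$ is the image of some $f\in M_{sc}(K)$, where $M_{sc}$ is the simply connected cover.

Choose a reductive group $G_1$ with connected centre and derived group $M_{sc}$. Lift the image of $a$ in $M_{ad}(K)$ to $a_1\in G_1(K)$. By the definition of $M$, proposition 5.1 applies to $a_1$ and $a_1f$. It gives $g_n\in M_{sc}(K)$ with $\Ad(a_1\inv)(\sigma g_n)\cdot fg_n\inv\to1$. Since $a$ and $a_1$ act in the same way on $M_{sc}$, it follows that $\tw{g_n}l\to a$.

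\emph{The union is closed.} Let $a_n\to a$ with all $a_n$ in the union. By lemma 4.2 we may assume that $P_{a_n}\in Z_{\nu'}$ for one $\nu'$. Then $a$ has type $\mu\le\nu'\le\nu$. Let $(L,M)$, $(L_1,M_1)$ and $(L_2,M_2)$ be the groups attached to the pairs $(\mu,\nu)$, $(\mu,\nu')$ and $(\nu',\nu)$. We have $M_1,M_2\subset M$ and $L_1\subset L$.

Along a subsequence, proposition 4.1 gives $L_1$-bundles $Y_n$ of type $\nu'$ such that $(Y_n)_G$ is a degeneration of $P_{a_n}$ and $(Y_n)_L/M\to\overline{P_a}$. Since $Z_{\nu'}$ is closed in its stratum, it contains $(Y_n)_G$. So there are $L_2$-bundles $Q_n$ of type $\nu$, with $(Q_n)_G\in\mathrm{cl}\,Z$, such that $Q_n/M_2$ is induced from the $(L_{\nu'}\cap L_1)$-bundle $Y_n\nat$.

In particular $Q_n/M_2$ has a reduction to $(L_2\cap L)/M_2$. Pull it back along the surjection $L_\nu\cap L_2\to L_2/M_2$. We obtain a reduction $Q_n'$ of $Q_n\nat$ to the Levi subgroup $L_\nu\cap L_2\cap L$, which is semistable of slope $\nu$ by (B3). The $L$-bundle $(Q_n')_L$ has type $\nu$, induces $(Q_n)_G$, and satisfies $(Q_n')_L/M\simeq(Y_n)_L/M$. So the bundles $(Y_n)_L/M$ lie in the closed set $\mathcal Z_\mu$, and so does their limit $\overline{P_a}$.
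\end{pf}

\begin{pf}[Proof of theorem 1.3]
For $\mu=\nu$ we have $L=L_\nu$ and $M=1$. Theorem 1.4 then says that closures inside a stratum correspond. This is (i).

For (ii), we may assume that $S,S'$ have the same degree and types $\mu\le\nu$, since otherwise all four conditions fail. The set $S'$ is closed in its stratum. Let $P\in S$. By theorem 1.4 and proposition 3.1, it suffices to prove that condition 3.1(c) is equivalent to
\[ \overline P\simeq Q/M\ \text{ for an $L$-bundle $Q$ of type $\nu$ with }Q_G\in S'. \tag{6.1}\]
Note that $D/M$ is the subgroup $C_\nu$ formed for the group $L/M$, and that its abelianization is $D^\ab$. Both $C_\mu$ and $C_\nu$ map onto it. We write $A/M$ and $B/M$ for the induced $D/M$-bundles.

Assume (6.1), and let $B$ be a factor of $Q$. Then $B$ is a factor of $S'$, and $B/M$ is a factor of $\overline P$. By lemma 3.3(i), $\overline P$ has a parabolic reduction with Levi bundle $B/M$. Pull it back along $L_\mu\to L/M$. This gives a reduction of $P\nat$ to a parabolic with Levi subgroup $L_\mu\cap D$, whose $D^\ab$-bundle is $\det_DB$. Lemma 3.3(ii) now gives (c).

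Conversely, let $A,B$ be as in (c). Then $A/M\simeq B/M$ by (C1), and this is a factor of $\overline P$. So $\overline P$ has a reduction to a parabolic $\overline R$ with Levi bundle $B/M$. The preimage $R$ of $\overline R$ in $L_\nu\cap L$ is the fibre product of $\overline R$ and $L_\nu\cap D$ over $D/M$. Thus the reduction and $B$ together define an $R$-bundle, with Levi bundle $B_{L_\nu\cap D}$. By (B2) and (B3), the induced $L$-bundle $Q$ has type $\nu$ and has $B$ as a factor. It satisfies (6.1).
\end{pf}

\begin{pf}[Proof of corollary 1.5]
By [BG] and theorem 1.2, a non-integral loop $b$ has type $\nu\ne0$, while every element of $G(\OO)$ has type $0$. As $G$ is simple, all simple coroots occur in $\nu$. So $L=M=G$, and theorem 1.4 applies with $Z=\{P_b\}$ and $Q=P_b$.
\end{pf}

\end{document}
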